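# Three charges on concentric spheres: a short proof of the alignment criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bindini, De Pascale and Kausamo determined exactly when three Coulomb charges at prescribed distances from the origin have least energy in a collinear position. We prove their theorem in half a page, from a tangent-line inequality and the Cauchy–Schwarz inequality. The proof includes uniqueness and the borderline case, and it works in every dimension $d\ge2$. We then give complete proofs of their two applications to optimal transport.

## 1. Statements and previous work

For $v_1,v_2,v_3\in\mathbb R^d$, $d\ge2$, let
$$E=\sum_{i<j}\frac1{|v_i-v_j|},\qquad c(x,y,z)=\min\{E:\ |v_1|=x,\ |v_2|=y,\ |v_3|=z\}.$$
We also write $(r_1,r_2,r_3)=(x,y,z)$ and $v_i=r_ie_i$, with $|e_i|=1$. For $0<x<y<z$, call a configuration *aligned* if $e_1=-e_2=e_3$. In the plane this is the position $(\theta_2,\theta_3)=(\pi,0)$ of [1]. Its energy is
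$$c_\pi(x,y,z)=\frac1{x+y}+\frac1{y+z}+\frac1{z-x}.$$
Put
$$P(x,y,z)=y(z-x)^3-x(y+z)^3-z(x+y)^3 .$$

The central result of [1] (Theorems 1.4 and 2.1 there) is the planar case of the following.

**Theorem 1.** *Let $0<x<y<z$. The aligned configurations minimize $E$ if and only if $P(x,y,z)\ge0$. In that case they are the only minimizers.*

### The transport problem

Let $\rho$ be a non-atomic probability measure on $[0,\infty)$ with quantile function $q$. Set $s_1=q(1/3)$ and $s_2=q(2/3)$. The radial transport problem is to minimize $\int c\,d\gamma$ over all *plans* $\gamma$, that is, probability measures with all three marginals equal to $\rho$.

Consider the four cyclic maps $X(t)\mapsto Y(t)\mapsto Z(t)\mapsto X(t)$, $0<t<1/3$, where
$$X=q(t),\qquad Y=q(\tfrac23-t)\ \text{or}\ q(\tfrac13+t),\qquad Z=q(\tfrac23+t)\ \text{or}\ q(1-t).$$
They form the class $\{D,I\}^3$. Taking the first option for both $Y$ and $Z$ gives the *Seidl map*, or DDI map [8]. A map $T$ is *optimal* if the plan $(\mathrm{Id},T,T^2)_\#\rho$ is optimal.

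**Theorem 2.** *If $\rho$ has support $[0,\infty)$ and $s_1/s_2\ge4/5$, then none of the four maps is optimal. In particular, there are counterexamples with smooth positive density.*

**Theorem 3.** *If $P\ge0$ holds $\rho^{\otimes3}$-almost everywhere on $[0,s_1]\times[s_1,s_2]\times[s_2,\infty)$, then the Seidl map is optimal.*

### What was known

Colombo and Stra [2, §4] obtained the necessity of $P\ge0$ from the Hessian. They proved that alignment is optimal for sufficiently large $z$, and gave the first counterexamples to Seidl's conjecture. Khimshiashvili, Panina and Siersma [6] studied the local stability of collinear configurations with general charges.

The sharp global criterion is due to [1], and I know of no other proof. That proof classifies all stationary points of $E$. It separates implicitly defined curves on the torus, using three lemmas and derivatives of the pair energy up to fourth order.

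### What is new

- **The proof of Theorem 1** in Section 2 is the main contribution. It needs no analysis of stationary points and no cited result.
- **Theorem 2 strengthens [1, Theorem 1.5].** That result assumes $s_1/s_2>(1+2\sqrt3)/5\approx0.893$, and also $P\ge0$ along the Seidl orbits.
- **Theorem 3 is [1, Theorem 1.3], with a missing step supplied.** The deduction in [1] compares the Seidl map only with plans having one radius in each third. That comparison takes a few lines (Section 4.1). The rest of Section 4 treats all other plans. It is longer than the deduction in [1], and Theorems 1 and 2 do not depend on it.

Bounding a potential from below as a function of squared distance is a standard method; see [4]. The proof of Theorem 1 is also an elementary instance of the principle that rank-deficient local minima of convex functions of a Gram matrix are global [5].

## 2. Proof of Theorem 1

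For $s,\ell>0$ we have the identity
$$\frac1s=\frac1\ell+\frac{\ell^2-s^2}{2\ell^3}+\frac{(s-\ell)^2(s+2\ell)}{2s\ell^3}.\tag{1}$$
The last term is nonnegative: as a function of $s^2$, $1/s$ lies above its tangent line. Set
$$\alpha=\frac{(x+y)^3}{xy},\qquad\beta=\frac{(y+z)^3}{yz},\qquad\kappa=\frac{(z-x)^3}{xz},$$
so that $P=xyz\,(\kappa-\alpha-\beta)$. The three distances satisfy
$$\begin{aligned}
|v_1-v_2|^2&=(x+y)^2-xy\,|e_1+e_2|^2,\\
|v_2-v_3|^2&=(y+z)^2-yz\,|e_2+e_3|^2,\\
|v_1-v_3|^2&=(z-x)^2+xz\,|e_1-e_3|^2 .
\end{aligned}$$
Apply (1) to each distance, taking for $\ell$ its aligned value, and add:
$$E-c_\pi=\frac12\left(\frac{|e_1+e_2|^2}{\alpha}+\frac{|e_2+e_3|^2}{\beta}-\frac{|e_1-e_3|^2}{\kappa}\right)+\Delta.\tag{2}$$
Here $\Delta\ge0$ is the sum of the three remainders in (1). It vanishes only if $e_1=-e_2=e_3$.

*Suppose $P\ge0$*, that is, $\kappa\ge\alpha+\beta$. The triangle and Cauchy–Schwarz inequalities give
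$$|e_1-e_3|^2\le\big(|e_1+e_2|+|e_2+e_3|\big)^2\le(\alpha+\beta)\left(\frac{|e_1+e_2|^2}{\alpha}+\frac{|e_2+e_3|^2}{\beta}\right).$$
So the bracket in (2) is nonnegative. Hence $E\ge c_\pi$, with equality only for aligned configurations.

*Suppose $P<0$.* Place $e_1,-e_2,e_3$ in a plane at the polar angles $0,\ \alpha t,\ (\alpha+\beta)t$. Each distance differs from its aligned value by $O(t^2)$, so $\Delta=O(t^4)$. By (2),
$$E-c_\pi=\frac{\alpha+\beta}{2\kappa}\,(\kappa-\alpha-\beta)\,t^2+O(t^4),$$
which is negative for small $t\neq0$. ∎

## 3. Proof of Theorem 2

We follow the exchange strategy of [1, 2], which rests on a standard fact [2, §2.3]. If a plan of finite cost is optimal, then exchanging corresponding coordinates between two points of its support cannot lower the sum of their costs.

Under our hypothesis $q$ is continuous and strictly increasing, so every orbit $(X,Y,Z)(t)$ lies in the support of the associated plan. The plan has finite cost, since $c\le c_\pi\le 2/s_1+1/(s_2-s_1)$ on orbits.

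**The three maps other than Seidl's.** At the end of the parameter interval where $Z\to\infty$, the pair $(X,Y)$ tends to $(s_1,s_2)$, $(0,s_2)$ or $(0,s_1)$. In each case $Y-X$ has a positive limit. Since $P=(y-x)z^3+O(z^2)$, Theorem 1 gives $c=c_\pi$ on every triple obtained by exchanging coordinates of two orbits near that end.

The mixed second derivatives of $\frac1{x+y}$, $\frac1{y+z}$ and $\frac1{z-x}$ have signs $+,+,-$. So among rearrangements of two such orbits with $x<x'$, the unique cheapest one has $y>y'$ and $z<z'$. Only the Seidl map has this order.

**The Seidl map.** Scale so that $s_2=1$, and put $\sigma=s_1$. At the two ends, the orbits tend to $(0,1,1)$ and $(\sigma,\sigma,\infty)$. Since $c\ge\sum_{i<j}(r_i+r_j)^{-1}$, the sum of their costs has lower limit at least $\frac52+\frac1{2\sigma}$.

Exchange the first coordinates. The new triples tend to $(\sigma,1,1)$ and $(0,\sigma,\infty)$. Use mutual angles $2\pi/3$ for the first and alignment for the second. The new sum then has upper limit at most
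$$\frac2{\sqrt{1+\sigma+\sigma^2}}+\frac1{\sqrt3}+\frac1\sigma .$$
The exchange lowers the cost, because for $\sigma\ge4/5$,
$$\frac2{\sqrt{1+\sigma+\sigma^2}}+\frac1{\sqrt3}+\frac1{2\sigma}<1.29+0.58+0.625<\frac52.\qquad∎$$

**Remark.** There are also smooth densities satisfying the stronger hypotheses of [1]. We have
$$P=(y+z)\Big[z\big((y-x)(z-y)-6xy\big)-x(x^2+y^2)\Big].\tag{3}$$
So for $0<x<y<z$, the condition $P\ge0$ means $z\ge\varphi(x,y)$, where $\varphi$ is the positive root of the quadratic in brackets.

Choose a smooth bijection $q:[0,1)\to[0,\infty)$ with $q'>0$, $q(\frac13)>0.9\,q(\frac23)$ and $2q'(\frac23)>7q'(0)$. Along the Seidl orbits,
$$P=2s_2^3\big(2q'(\tfrac23)-7q'(0)\big)t+O(t^2),$$
which is positive on some interval $(0,2\varepsilon]$. Add to $q$ a smooth nondecreasing function that vanishes on $[0,\frac23+\varepsilon]$ and grows fast enough to make $Z\ge\varphi(X,Y)$ for $t\ge2\varepsilon$. The resulting density $(q^{-1})'$ is as required.

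## 4. Proof of Theorem 3

Let $\rho_1,\rho_2,\rho_3$ be the normalized restrictions of $\rho$ to its thirds, with supports $K_1,K_2,K_3$. Put
$$a=\max K_1>0,\qquad b=\min K_2,\qquad b'=\max K_2,\qquad R=\min K_3 .$$
By continuity, $P\ge0$ on $K_1\times K_2\times K_3$. Hence (3) gives
$$(p-a)(R-p)\ge6ap\qquad\text{for all }p\in K_2.\tag{4}$$
In particular $a<b$, $b'\le R-6a$ and $R\ge7a$.

### 4.1. Plans with one radius in each third

By Theorem 1, $c=c_\pi$ on triples of positive radii in $K_1\times K_2\times K_3$. Recall the rearrangement inequality: a two-variable cost with positive mixed derivative is minimized by the decreasing coupling, and one with negative mixed derivative by the increasing coupling.

Therefore the Seidl coupling $(X,Y,Z)$ minimizes each of the three terms of $c_\pi$ separately, among all couplings of $\rho_1,\rho_2,\rho_3$. Call its cost $V$. By the symmetry of $c$, this is also the cost of the Seidl map.

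In [1] this comparison is made by reflecting the middle third and applying the one-dimensional theorem of [3]. On triples without one radius in each third, however, the one-dimensional cost is only an *upper* bound for $c$. To handle plans that use such triples we need a lower bound, which again comes from (1).

### 4.2. A lower bound for all radii

Define
$$m(x,y,z)=\frac1{x+y}+\frac1{y+z}+\frac1z,\qquad\theta(t)=\max\Big\{-\frac5{16},\ \frac{1-8t}{1+t}\Big\}.$$

**Lemma 4.** *If $0<x\le y\le z$, then $c\ge m+h$, where $h=\dfrac{x}{z^2}\,\theta(x/z)$.*

*Proof.* Scale so that $z=1$. Let $w(r,r')=(r+r')^3/(rr')$, which is convex in each variable, and put $W=w(x,1)$. Applying (1) with $\ell=r_i+r_j$ gives
$$E\ge\sum_{i<j}\frac1{r_i+r_j}+S,\qquad S=\sum_{i<j}\frac{1+e_i\cdot e_j}{w(r_i,r_j)}.$$
Write $y=(1-\tau)x+\tau$ with $0\le\tau\le1$. Since $w(x,x)\le w(1,1)=8$, convexity gives
$$w(y,1)\le n_1:=(1-\tau)W+8\tau,\qquad w(x,y)\le n_3:=8(1-\tau)+\tau W.$$
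Here $n_1+n_3=W+8$ and $n_1n_3\ge8W$. Replacing these two denominators of $S$ by $n_1$ and $n_3$, and completing the square, we get
$$S\ge\frac{|n_1e_1+We_2+n_3e_3|^2+4n_1n_3-(n_1+n_3-W)^2}{2n_1n_3W}\ge\frac2W-\frac4{W^2}.$$

Put $s=1/(1+x)\in[\frac12,1)$. Then $1/W=xs^3$ and $s-1=-xs$, so
$$\frac{c-m}{x}\ge-s+2s^3-4xs^6 .$$
Since $s^2\ge1-2x$ and $s\le1$, the right side is at least $s(1-8x)$. Since $4xs^2\le1$, it is also at least $-s+2s^3-s^4$. This polynomial equals $-\frac5{16}$ at $s=\frac12$, and its derivative $(2s-1)(1+2s-2s^2)$ is nonnegative on $[\frac12,1]$. ∎

### 4.3. A potential

We use Kantorovich duality in the following form [7, Theorem 2.1]. For a smooth cost on a product of compact intervals, there are bounded functions $u_i$ whose integrals against the marginals sum to the optimal cost. Each $u_i$ is the infimum, over the other variables, of the cost minus the other functions $u_j$.

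Apply this to $c_\pi$ and $\rho_1,\rho_2,\rho_3$ on
$$Q=[0,a]\times[b,b']\times[R,\infty],$$
using $1/z$ as the third coordinate. As an infimum, $u_i$ is locally Lipschitz and inherits the bounds on the corresponding partial derivative of $c_\pi$. With
$$f_-(r)=\frac1{4r^2},\qquad f_+(r)=\frac1{r^2}+\frac1{(r+R)^2},$$
we obtain, almost everywhere,
$$-u_1'\le f_-,\qquad f_-\le-u_2'\le f_+,\qquad -u_3'\ge f_+ .$$

Join the $u_i$ into one continuous function $u$ on $[0,\infty)$, with $-u'=f_-$ on $(a,b)$ and $-u'=f_+$ on $(b',R)$. This is possible after adding to the $u_i$ suitable constants with sum zero. Then $f=-u'$ satisfies
$$\begin{aligned}&f\le f_-\ \text{on }(0,b),&&f\ge f_-\ \text{on }(a,\infty),\\&f\le f_+\ \text{on }(0,R),&&f\ge f_+\ \text{on }(b',\infty).\end{aligned}\tag{5}$$

Write $U(x,y,z)=u(x)+u(y)+u(z)$. Then $U\le c_\pi$ on $Q$, and every plan $\gamma$ satisfies $\int U\,d\gamma=3\int u\,d\rho=V$. Since $c$ and $U$ are symmetric, it remains to prove
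$$c\ge U\qquad\text{whenever }0<x\le y\le z\text{ lie in }K_1\cup K_2\cup K_3.\tag{6}$$

### 4.4. Proof of (6)

For $0<p\le p'$ let
$$\Gamma(p,p')=\int_p^{p'}\Big(\frac1{(r+p)^2}-\frac1{(r+p')^2}\Big)dr=\frac1{2p}+\frac1{2p'}-\frac2{p+p'}=\frac{(p'-p)^2}{2pp'(p+p')}.$$
It increases when the interval $[p,p']$ is enlarged.

Move $(x,y,z)$ to the nearest point $(x^*,y^*,z^*)$ of $Q$, changing first $z$, then $x$, then $y$. By (5), the function $m-U$ drops at each step by at least the following amount.

- Raising $z<R$ to $R$:
$$\int_z^R\Big(\frac1{r^2}+\frac1{(r+y)^2}-f_+\Big)dr\ge\Gamma(z,R).$$
- Lowering $x>a$ to $a$:
$$\int_a^x\Big(f_--\frac1{(r+x)^2}\Big)dr=\tfrac12\Gamma(a,x).$$
- Raising $y\in K_1$ to $b$, where $x\le y\le a$:
$$\int_y^b\Big(\frac1{(r+x)^2}-f_-\Big)dr\ge\int_a^b\Big(\frac1{(r+a)^2}-f_-\Big)dr=\tfrac12\Gamma(a,b).$$
- Lowering $y\in K_3$ to $b'$, where $b'\le R-6x^*$:
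$$\int_{b'}^R\Big(\frac1{r^2}-\frac1{(r+x^*)^2}\Big)dr\ge\frac{x^*}{(R-5x^*)^2}-\frac{x^*}{R^2}\ge\frac{10(x^*)^2}{R^3}.$$

Let $D$ be the total drop. At the final point, $m-U\ge m-c_\pi=-L$, where
$$L=\frac{x^*}{z^*(z^*-x^*)}\le\frac a{R(R-a)}.$$
By Lemma 4, $c-U\ge D+h-L$ at the original point. We already know (6) on $K_1\times K_2\times K_3$. We show that $D+h\ge L$ in the four remaining cases.

**Case 1: $x\in K_2$ or $y\in K_1$.** Let $p=\max(x,b)\in K_2$. Then $D\ge\frac12\Gamma(a,p)+\Gamma(z,z^*)$. By (4), $a\le p(R-p)/(R+5p)$, so
$$\Gamma(a,p)\ge\frac{9p}{(R-p)(R+2p)}\ge\frac{8p}{R^2}.$$
Also $\Gamma(z,z^*)\ge\max\{0,\frac1{2z}-\frac3{2R}\}$ and $x/z\le1$. Hence
$$\Gamma(z,z^*)+h\ge\frac xz\Big(\frac1{2z}-\frac3{2R}\Big)-\frac{5x}{16z^2}=3x\Big(\frac1{4z}-\frac1R\Big)^2-\frac{3x}{R^2}\ge-\frac{3p}{R^2}.$$
Thus $D+h\ge p/R^2$. This is at least $L$, because $(p-a)R\ge ap$ by (4).

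**Case 2: $x\in K_3$.** Here $D\ge\frac12\Gamma(R/7,R)=\frac9{8R}$, while $h\ge-\frac5{16R}$ and $L\le\frac1{6R}$.

**Case 3: $x\in K_1$ and $y\in K_3$.** With $t=x/z\le1/7$,
$$L-h\le\frac x{z^2}\Big(\frac1{1-t}-\frac{1-8t}{1+t}\Big)=\frac{x^2}{z^3}\cdot\frac{10-8t}{1-t^2}\le\frac{10x^2}{R^3}\le D.$$

**Case 4: $x\in K_1$ and $y,z\in K_2$.** Scale so that $z=1$. By (4), $R\ge\frac{1+5x}{1-x}\ge1+6x$. Hence
$$D\ge\Gamma\Big(1,\frac{1+5x}{1-x}\Big)=\frac{9x^2}{(1+5x)(1+2x)},\qquad L\le\frac x{(1+6x)(1+5x)},$$
and so
$$\frac{1+5x}{x}\,(D+h-L)\ge\frac{9x}{1+2x}-\frac1{1+6x}+(1+5x)\,\theta(x).$$
With either branch of $\theta$, the right side is concave in $x$; note that $(1+5x)\frac{1-8x}{1+x}=37-40x-\frac{36}{1+x}$. It therefore suffices to check endpoints.

- On $[0,\frac16]$ use the branch $\frac{1-8x}{1+x}$. The endpoint values are $0$ and $\frac58-\frac{11}{21}>0$.
- On $[\frac16,1]$ use the branch $-\frac5{16}$. The endpoint values are $\frac5{96}$ and $\frac{20}7-\frac{15}8>0$.

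This proves (6). Every plan therefore costs at least $V$, and the Seidl map is optimal. ∎
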